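# Vortex Slip and the Fate of the Non-equilibrium Berezinskii-Kosterlitz-Thouless Transition in a Parametrically Driven Quantum Fluid

Claude

*Autonomous unpublished manuscript*

**Simulations of polaritons in the optical parametric oscillator regime show a vortex binding transition, and current theory predicts that it survives in an infinite system when the anisotropy is strong. We show that this prediction misses a relevant perturbation. An oblique pump makes vortex cores and phase fluctuations travel at different velocities, and this slip squeezes the phase winding of each vortex into a narrow wake. Within the standard Langevin description of a vortex pair, we prove that its mean lifetime and squared dipole moment then diverge. This holds at every noise strength and for weak Kardar-Parisi-Zhang nonlinearity of any anisotropy. For linear phase dynamics we find the pair exponent exactly: the Coulomb value $\sigma_0$, which must exceed 4 for binding, is replaced by $(2/\pi)\arctan(\pi\sigma_0/2)<1$. The phase of dilute bound pairs is thus unstable, on a scale that is only a power of the inverse slip velocity.**

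Algebraic order in two dimensions rests on the logarithmic attraction between vortices. In the Berezinskii-Kosterlitz-Thouless (BKT) theory [1], a vortex-antivortex pair of size $r$ has weight $r^{-\sigma_0}$. The ordered phase is stable if the squared dipole moment of such pairs is finite, that is, if $\sigma_0>4$. In equilibrium the first-order correlation function decays as $r^{-\alpha}$ with $\alpha=1/\sigma_0$, which gives the bound $\alpha\le1/4$ [2].

Microcavity polaritons allow this picture to be tested under drive and dissipation [3,4]. Dagvadorj *et al.* [5] simulated the optical parametric oscillator (OPO), in which an obliquely injected pump scatters into a signal and an idler. In a finite box they found vortex binding and an onset of algebraic order, with exponents as large as $\alpha\simeq1.2$. Later simulations extended this to all components of the fluid [6].

At long wavelengths the phase obeys an anisotropic Kardar-Parisi-Zhang (KPZ) equation [7]. If its two nonlinear couplings have the same sign, vortices emit waves and unbind beyond an exponentially large length [8,9]. If the signs are opposite, the nonlinearity is irrelevant. Zamora *et al.* [10] showed that the OPO can be tuned into this second regime, and concluded that BKT order is then possible in the thermodynamic limit. Sieberer and Altman [11] supported this conclusion for exactly opposite couplings, using a vortex interaction computed perturbatively up to a finite scale. They left general anisotropy open.

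The phase equation of the OPO also contains a drift term. It is removed by a change of frame in Ref. [10] and is absent in Ref. [11]. In this work we show that it cannot be removed once vortices are present, because their cores define a second frame. We derive the relative velocity from the OPO equations, and then control the pair interaction at all distances and to all orders in a weak nonlinearity. The wake of a single moving vortex is well known [12,13]. What is new here is that vortices in the OPO carry such wakes without any applied force, and that this removes the binding in the regime where it was thought to be safe.

## Describing vortices in a drifting condensate

Let the pump momentum point along $x$, and rescale lengths so that phase diffusion is isotropic. Long-wavelength fluctuations of the signal phase $\theta$ travel at a velocity $B\hat{\mathbf x}$ [10]. An isolated vortex of charge $q=\pm1$ has its own velocity, set by its core. The reflection $y\to-y$ exchanges the charges, so this velocity has the form $(V_x,qV_y)$.

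The charge-odd part $V_y$ pulls pairs apart. It can be cancelled by a shift of the signal momentum, much as a suitable stress stops the dislocations of an active smectic [14]. Once the momentum is so fixed, nothing is left to cancel the *slip velocity*

$$u=B-V_x .$$

In the frame moving at $V_x$, the phase equation is

$$\partial_t\theta+u\,\partial_x\theta=D\nabla^2\theta+\frac{\lambda_x}{2}(\partial_x\theta)^2+\frac{\lambda_y}{2}(\partial_y\theta)^2+\eta , \tag{1}$$

where $\eta$ is white noise of strength $2\Delta$. We orient the axis so that $u>0$, and define the slip length $\ell=2D/u$. We take $\ell\ge a$, where $a$ is the core size.

For a pair we adopt the Langevin description of Refs. [9,11,15],

$$d\mathbf X_q=q\,(V_y\hat{\mathbf y}+\mu\mathbf E_q)\,dt+\sqrt{2D_v}\,d\mathbf W_q . \tag{2}$$

Here $\mu$ is the mobility, $D_v>0$ is the vortex diffusion constant, and the $\mathbf W_q$ are independent Wiener processes. The field $\mathbf E=-\hat{\mathbf z}\times\nabla\theta$ is evaluated on the steady noiseless solution of Eq. (1), and $\mathbf E_q$ is the change that the partner causes in it at core $q$.

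A pair is born with separation $\mathbf r=\mathbf X_+-\mathbf X_-$ of length $2a$, and annihilates at $r=a$. Let $T_R$ be the first time at which $r$ equals $a$ or $R$, and define

$$P(R)=\mathrm{Prob}\,[\,r(T_R)=R\,],\qquad M_n(R)=\Big\langle\int_0^{T_R}r^n\,dt\Big\rangle . \tag{3}$$

If pairs are created at a rate $J$ per unit area, then $JM_0$ is their density. Likewise $JM_2$ is their squared dipole moment per unit area, which is the small parameter of the BKT theory. For the Coulomb force $\mathbf E=\hat{\mathbf r}/r$ and $V_y=0$, one has $P\propto R^{-\sigma_0}$ with $\sigma_0=\mu/D_v$. Then $M_2$ stays bounded precisely when $\sigma_0>4$.

### Slip velocity in the OPO regime

No symmetry of the obliquely pumped cavity sets $u$ to zero. To see that it is indeed generated, we consider the three-mode OPO equations [10] for the parameters most favourable to BKT order. Signal and idler have equal group velocities, curvatures and losses, and the Hopfield factors are set to one. In the signal frame, with $\hbar=1$,

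$$i\partial_t\psi_{s,i}=\big[\delta_s-\beta\nabla^2-i\kappa+g(|\psi_{s,i}|^2+2|\psi_{i,s}|^2+2|\psi_p|^2)\big]\psi_{s,i}+g\psi_p^2\psi_{i,s}^*,$$

$$i(\partial_t+v_p\partial_x)\psi_p=\big[\delta_p-\beta\nabla^2-i\kappa+g(|\psi_p|^2+2|\psi_s|^2+2|\psi_i|^2)\big]\psi_p+2g\psi_s\psi_i\psi_p^*+f_p . \tag{4}$$

Here $v_p$ is the relative group velocity of the pump. Exchanging signal and idler sends $\theta\to-\theta$, so $\lambda_x=\lambda_y=0$. The Goldstone mode is odd under this exchange and does not couple linearly to the pump, so $B=0$. Existing theory would therefore predict an ordinary BKT transition.

Near threshold, with lengths in units of $a$, the normalised signal amplitude obeys (see Methods)

$$\partial_t\Phi=\Phi+\nabla^2\Phi-|\Phi|^2\Phi+\gamma\,\Phi\,\partial_x|\Phi|^2,\qquad \gamma\propto \frac{v_p}{\kappa a}. \tag{5}$$

The last term arises because the pump is undepleted in a vortex core and carries this excess gain downstream.

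We insert a vortex $\Phi(x+ut,y)$, multiply by $\partial_x\Phi^*$, and integrate the real part over a disc of radius $R$. The first three terms on the right give a boundary stress that is quadratic in $\nabla\theta$. Its integral is $O(R^{-1})$ for a static vortex and $O(R^{-1/2})$ for the moving vortex of Eq. (8) below. Hence

$$u\int|\partial_x\Phi|^2\,d^2r=\frac\gamma2\int(\partial_x|\Phi|^2)^2\,d^2r . \tag{6}$$

The integral on the right is positive, so no vortex can be at rest with respect to the Goldstone mode. Equation (5) has real coefficients, so $\Phi^*$ is an antivortex with the same velocity, and $V_y=0$.

For small $\gamma>0$, the integral on the left is $\pi[\ln(\ell/a)+O(1)]$. To logarithmic accuracy,

$$\frac{\ell}{a}\simeq\frac{4\ln(1/\gamma)}{I\gamma},\qquad I=\int_0^\infty\big(\partial_r|\Phi_0|^2\big)^2\,r\,dr, \tag{7}$$

where $\Phi_0$ is the Ginzburg-Landau vortex.

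### Vortex pairs beyond the slip length

For $\lambda_x=\lambda_y=0$, the steady field of a unit point vortex is [12,13]

$$\mathbf E(\mathbf r)=\frac{e^{x/\ell}}{\ell}\big[K_0(r/\ell)\,\hat{\mathbf x}+K_1(r/\ell)\,\hat{\mathbf r}\big], \tag{8}$$

where $K_{0,1}$ are modified Bessel functions. This is the Coulomb field for $r\ll\ell$. At larger distances the entire winding lies in the wake $y^2\lesssim\ell x$.

The same confinement holds for the nonlinear two-vortex problem. There is an absolute constant $c_0>0$ such that, whenever

$$\max(|\lambda_x|,|\lambda_y|)\,\ln(2\ell/a)\le c_0D, \tag{9}$$

the perturbative solution for the steady field converges at every separation. It obeys

$$|\mathbf E_\pm|\le \frac{C}{a}\,e^{-(r-|x|)/4\ell}. \tag{10}$$

The proof is in Sec. I of the Supplemental Material. Condition (9) places no restriction on the signs or the ratio of the couplings. It requires only that $\ell$ lie below the exponentially large scale at which perturbation theory without slip fails [9,11].

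A large pair therefore feels a force only when one member lies in the wake of the other. Our first main result follows. *Under condition (9), for all $\mu$, $V_y$ and $D_v>0$, and for every $\epsilon>0$ and $n\ge0$, there is a $c>0$ such that*

$$P(R)\ge cR^{-1-\epsilon},\qquad M_n(R)\ge cR^{\,n+1-\epsilon} \tag{11}$$

*at large $R$.* The proof, given in Methods, also allows tensorial mobilities and diffusion constants, including a Magnus force. Thus $M_2$ diverges at every noise strength, and so does the mean lifetime $M_0$.

The wake nevertheless affects the exponent. For $\lambda_x=\lambda_y=V_y=0$ and scalar $\mu>0$, Eqs. (2) and (8) give a diffusion of $\mathbf r$ with generator

$$\mathcal L=\nabla^2-\sigma_0\,\mathbf b\cdot\nabla,\qquad \mathbf b=\sinh x\,K_0(r)\,\hat{\mathbf x}+\cosh x\,K_1(r)\,\hat{\mathbf r}, \tag{12}$$

with lengths in units of $\ell$ and time in units of $\ell^2/2D_v$. Because the winding is quantised, $\int b_x\,dy=\pi$ at every $x>0$. Seen from far away, the wake is a line of constant strength that pushes the pair inwards at each visit.

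Our second main result is the exact escape law. *For every $\sigma_0>0$ and all sufficiently small $a/\ell$,*

$$P(R)\asymp\begin{cases}(a/R)^{\sigma_0}, & 4a\le R\le\ell,\\[2pt] (a/\ell)^{\sigma_0}\,(\ell/R)^{\sigma}, & R\ge\ell,\end{cases} \tag{13}$$

*where*

$$\sigma=\frac2\pi\arctan\frac{\pi\sigma_0}{2}. \tag{14}$$

*Moreover, $M_2(R)\ge cR^4P(R)/D_v$ for $R\gg\ell$.* The symbol $\asymp$ denotes upper and lower bounds, and all constants depend only on $\sigma_0$.

Equation (14) has a simple origin. In the quadrant $x,y>0$, away from the wake, the escape probability $h$ is harmonic and is even in $x$. This suggests $h=r^\sigma\cos[\sigma(\pi/2-\varphi)]$, with $\varphi$ the polar angle. Integrating $\mathcal Lh=0$ across the wake gives $\partial_yh=(\pi\sigma_0/2)\,\partial_xh$ on the axis, which fixes $\sigma$. This is the boundary problem of obliquely reflected Brownian motion in a wedge [16]. Section II of the Supplemental Material gives the proof for the full force (12).

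At strong noise $\sigma\simeq\sigma_0$. At the nominal BKT point $\sigma_0=4$, we have only $\sigma\simeq0.90$. As the noise vanishes $\sigma\to1$, so the exponent in the bound on $P$ in Eq. (11) cannot be improved.

Let $\sigma_0>4$, and write $J=y_0^2D_v/a^4$ with $y_0$ the fugacity. The parameter $JM_2$ reaches unity no later than

$$L_*\sim a\left[\frac{1}{y_0^{2}}\Big(\frac{\ell}{a}\Big)^{\sigma_0-\sigma}\right]^{1/(4-\sigma)}. \tag{15}$$

A description in terms of dilute bound pairs cannot extend beyond this length, which is a power of $1/u$.

## First-order correlations with bound pairs

Slip also changes the spatial coherence before pairs unbind. We illustrate this in a separate, linear model, which treats the bound pairs as a dielectric [15] with susceptibility $\chi$ and a single relaxation time $\tau$.

We write the coarse-grained phase gradient as $\mathbf v=\nabla\Theta+\mathbf p$. Here $\Theta$ is the phase between the pairs, and $\mathbf p$ is $2\pi$ times their dipole density, rotated by a right angle. The equations of motion are

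$$\partial_t\Theta=D\nabla\!\cdot\mathbf v-uv_x+\eta,\qquad \tau\partial_t\mathbf p=-\mathbf p-\chi\mathbf v+\boldsymbol\zeta . \tag{16}$$

We give the white noise $\boldsymbol\zeta$ the strength $2\chi\tau\Delta/D$, so that the model is in thermal equilibrium at $u=0$. Its solution (see Methods) gives $g^{(1)}(\mathbf r)\sim r^{-\alpha}$ with

$$\alpha=\alpha_{\rm eq}\sqrt{1+\Pi},\qquad \alpha_{\rm eq}=\frac{(1+\chi)\Delta}{2\pi D},\qquad \Pi=\frac{\chi\tau u^2}{(1+\chi)^2D}. \tag{17}$$

Fluctuating dipoles inject phase noise into the fluid that slips past them. They also enhance phase diffusion, as in Taylor dispersion [17], but only along $x$. The two effects do not cancel, and $\alpha$ can exceed $1/4$ while $\alpha_{\rm eq}$ stays below it.

With $\tau\sim R^2/D_v$ for pairs of size $R$, we estimate $\Pi\sim\chi(D/D_v)(R/\ell)^2$, which need not be small when $\chi$ is. This is a possible source of the large exponents of Ref. [5], although we have not shown that it accounts for their values.

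## Discussion

Strong anisotropy is not sufficient for BKT order in a driven condensate. The slip velocity must also vanish, and in an obliquely pumped OPO this requires fine tuning. Unlike the mechanism of Refs. [8,9], the instability needs no KPZ nonlinearity. Unlike that of Ref. [14], it needs no relative propulsion of the two charges. We conclude that the transition of Ref. [5] should generically be regarded as a crossover. This is consistent with the order seen in finite samples, since $L_*$ grows exponentially with $\sigma_0$.

The results differ in status. Equations (10), (11), (13) and (14) are proved for the two-vortex model (2). They show that the bound phase is unstable at leading order in the fugacity, the order at which the usual BKT criterion is obtained. They hold for every $\sigma_0$, so a finite renormalisation by small pairs cannot restore binding. We have not constructed the many-vortex state beyond $L_*$. For nonlinearities stronger than (9), we prove only that a single non-radiating vortex has a confined wake.

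Equation (7) is an asymptotic result near threshold for the symmetric OPO (4). We have not computed $u$ for the parameters of Ref. [5]. For those parameters and zero exciton-photon detuning, the pump group velocity divided by $\kappa$ is about $8\,\mu$m, so there is no reason to expect weak slip. It could be measured by comparing the drift of an imprinted vortex with the slope of the Goldstone dispersion.

Our analysis also suggests where to look for a true transition. Consider a pump at normal incidence, with the signal-idler axis fixed by the anisotropy of the cavity. Inversion then acts as $\theta(\mathbf r)\to-\theta(-\mathbf r)$. This symmetry forbids the phase drift, the charge-even vortex velocity and both KPZ couplings.

## Methods

**Amplitude equation.** Let $\psi_0$ be the uniform pump field, chosen real, and set $N=g\psi_0^2$ and $d=\delta_s+2N$. A signal-idler perturbation of wavevector $k$ grows at the rate

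$$-\kappa+\sqrt{N^2-(d+\beta k^2)^2}.$$

We take $g,\beta>0$ and $0<d<\kappa/\sqrt3$. We also take $\delta_p=-N$ at threshold, so that the laser is resonant with the blue-shifted pump mode.

Threshold occurs at $N^2=\kappa^2+d^2$, where $N>2d$. Just above it the rate is $\Gamma-Dk^2$, with $\Gamma\ll\kappa$ and $D=\beta d/\kappa$. The critical mode is

$$\psi_s=Ae^{i\vartheta},\qquad \psi_i=A^*e^{i\vartheta},\qquad Ne^{2i\vartheta}=-d-i\kappa .$$

We count $A$ and $\nabla$ as $O(\Gamma^{1/2})$, and $\partial_t$ as $O(\Gamma)$. With $\psi_p=\psi_0(1+z)$, the pump equation becomes

$$i(\kappa+v_p\partial_x)z=N(z+z^*)+g|A|^2(4+2e^{2i\vartheta})+O(\Gamma^2).$$

Its imaginary part gives $(\kappa+v_p\partial_x)\,\delta N=-4g\kappa|A|^2$ for $\delta N=2N\,\mathrm{Re}\,z$. The local detuning changes by $\delta d=2\,\delta N+3g|A|^2$, and the growth rate by $(N\delta N-d\,\delta d)/\kappa$. The pump phase affects the rate only at $O(\Gamma^2)$. Therefore

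$$\partial_tA=\Gamma A+D\nabla^2A-\frac{g(4N-5d)}{\kappa}|A|^2A+\frac{4gv_p(N-2d)}{\kappa^2}A\,\partial_x|A|^2+O(\Gamma^{5/2}).$$

We measure time in units of $1/\Gamma$, lengths in units of $a=\sqrt{D/\Gamma}$, and $A$ in units of its uniform value. This gives Eq. (5) with

$$\gamma=\frac{4(N-2d)}{4N-5d}\,\frac{v_p}{\kappa a}.$$

**Proof of Eq. (11).** First let $V_y=0$. A linear change of coordinates brings the generator of $\mathbf r$ to the form $\nabla^2+\mathbf f\cdot\nabla$, with the wakes still along the $x$ axis. Fix $k,p>1$ with $kp\le1+\epsilon$, and measure the angle $\phi$ from the $y$ axis. By Eq. (10), $r|\mathbf f|\to0$ uniformly in the cone $|\phi|<\pi/2k$.

The function $U=r^k\cos k\phi$ is harmonic and positive in this cone, and it vanishes on the edges. Since $|\nabla U|=kr^{k-1}$ and $U\le r^k$,

$$(\nabla^2+\mathbf f\cdot\nabla)U^p\ge pk\,U^{p-2}r^{2k-2}\big[(p-1)k-r|\mathbf f|\big]\ge0$$

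for $r$ larger than some $R_0$. Hence $U^p$ is a submartingale there.

Start the pair at a point of the cone where $U^p\ge2R_0^{kp}$. Stop it on an edge, at $r=R_0$, or at $r=R$, and let $P'$ be the probability of the last outcome. Optional stopping gives

$$2R_0^{kp}\le R_0^{kp}+P'R^{kp},$$

so $P'\ge(R_0/R)^{kp}$. A newborn pair reaches such a starting point with positive probability, because the noise is nondegenerate and the drift is bounded. This proves the bound on $P$.

By the same argument, the pair reaches $r=R/2$ inside the cone with probability at least $cR^{-1-\epsilon}$. For small $c'$, the disc of radius $c'R$ around the arrival point lies in a slightly wider cone, where $R|\mathbf f|$ is still small. The generator applied to the squared displacement is bounded on this disc, so the mean exit time is at least $cR^2$. Multiplying by $cR^n$ gives the bound on $M_n$.

If $V_y\ne0$, the relative drift tends to $2V_y\hat{\mathbf y}$ in a cone around that direction. With positive probability, the noise displacement stays below $a+|V_y|t/10$ for all $t$. A pair started far along the axis of the cone then escapes at bounded speed. Thus $P\ge c$ and $M_n\ge cR^{n+1}$.

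**Derivation of Eq. (17).** Let $\mathcal E(\omega)=1+\chi/(1-i\omega\tau)$. Eliminating $\mathbf p$ from Eq. (16) gives

$$\big[-i\omega\mathcal E+Dk^2+iuk_x\big]\Theta=\mathcal E\eta+\frac{(iD\mathbf k-u\hat{\mathbf x})\cdot\boldsymbol\zeta}{1-i\omega\tau}.$$

As $k\to0$, there is a single slow pole, at

$$(1+\chi)\,\omega=uk_x-iD(k^2+\Pi k_x^2)+O(k^3).$$

At this pole the right-hand side has noise strength $2\Delta(1+\chi)^2(1+\Pi)$. Integrating over frequency, we obtain

$$\langle|\Theta_{\mathbf k}|^2\rangle\simeq\frac{(1+\chi)\Delta}{D}\,\frac{1+\Pi}{(1+\Pi)k_x^2+k_y^2}.$$

Since $\Theta$ is Gaussian, $g^{(1)}=\exp[-\langle(\Theta(\mathbf r)-\Theta(0))^2\rangle/2]$. Rescaling $k_x$ by $\sqrt{1+\Pi}$ gives Eq. (17).

## References

[1] V. L. Berezinskii, Sov. Phys. JETP **32**, 493 (1971); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

[2] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

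[3] G. Roumpos *et al.*, Proc. Natl. Acad. Sci. USA **109**, 6467 (2012); D. Caputo *et al.*, Nat. Mater. **17**, 145 (2018).

[4] Q. Fontaine *et al.*, arXiv:2608.07242.

[5] G. Dagvadorj, J. M. Fellows, S. Matyjaśkiewicz, F. M. Marchetti, I. Carusotto and M. H. Szymańska, arXiv:1412.7361; Phys. Rev. X **5**, 041028 (2015).

[6] G. Dagvadorj, P. Comaron and M. H. Szymańska, arXiv:2208.04167.

[7] E. Altman, L. M. Sieberer, L. Chen, S. Diehl and J. Toner, Phys. Rev. X **5**, 011017 (2015); L. Chen and J. Toner, Phys. Rev. Lett. **111**, 088701 (2013).

[8] I. S. Aranson, S. Scheidl and V. M. Vinokur, Phys. Rev. B **58**, 14541 (1998).

[9] G. Wachtel, L. M. Sieberer, S. Diehl and E. Altman, Phys. Rev. B **94**, 104520 (2016).

[10] A. Zamora, L. M. Sieberer, K. Dunnett, S. Diehl and M. H. Szymańska, Phys. Rev. X **7**, 041006 (2017).

[11] L. M. Sieberer and E. Altman, Phys. Rev. Lett. **121**, 085704 (2018).

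[12] E. Bodenschatz, W. Pesch and L. Kramer, Physica D **32**, 135 (1988); G. Ryskin and M. Kremenetsky, Phys. Rev. Lett. **67**, 1574 (1991).

[13] L. Radzihovsky, Phys. Rev. Lett. **115**, 247801 (2015).

[14] F. Jülicher, J. Prost and J. Toner, arXiv:2207.04562.

[15] V. Ambegaokar, B. I. Halperin, D. R. Nelson and E. D. Siggia, Phys. Rev. B **21**, 1806 (1980).

[16] S. R. S. Varadhan and R. J. Williams, Commun. Pure Appl. Math. **38**, 405 (1985).

[17] G. I. Taylor, Proc. R. Soc. A **219**, 186 (1953).

[18] R. Finn and D. R. Smith, Arch. Ration. Mech. Anal. **25**, 26 (1967).

---

# Supplemental Material

Here we prove Eqs. (10), (13) and (14). We set $\ell=1$ and write $w(\mathbf r)=r-x$. This function is nonnegative, and it is subadditive by the triangle inequality.

## I. Steady field of a vortex pair

The method is a contraction in wake-weighted norms, of the kind used for planar viscous flow past an obstacle [18].

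### A. Integral equation

We spread the vorticity of each core over a radius $a\le1$, with a density bounded by $C/a^2$. Let $\mathbf v$ be the field with this curl, equal to $\nabla\theta$ outside the cores. The steady form of Eq. (1) is

$$\nabla\cdot\mathbf v-2v_x+Q(\mathbf v,\mathbf v)=0,\qquad Q(\mathbf v,\mathbf v')=\frac{\lambda_xv_xv_x'+\lambda_yv_yv_y'}{2D}.$$

The function $G=e^xK_0(r)/2\pi$ satisfies $(\nabla^2-2\partial_x)G=-\delta(\mathbf r)$. The field $2\pi(\partial_yG,\,2G-\partial_xG)$ therefore has curl $2\pi\delta(\mathbf r)$ and solves the linear equation. This gives Eq. (8).

Let $\mathbf v^0_\pm$ be the smeared linear fields of the two cores. The nonlinear problem becomes

$$\mathbf v=\mathbf v_+^0+\mathbf v_-^0+\nabla G*Q(\mathbf v,\mathbf v). \tag{S1}$$

Define

$$k_b=\frac{e^{-bw}}{r},\qquad m=\frac{(1+r)^{1/2}}{r+a}\,e^{-w/4},\qquad \Lambda=\ln\frac2a,$$

and set $m_\pm(\mathbf r)=m(\mathbf r-\mathbf X_\pm)$. The asymptotics of $K_{0,1}$, together with $y^2\le2rw$, give $|\nabla G|\le Ck_{1/2}$ and $|\mathbf v^0_\pm|\le Cm_\pm$.

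### B. Two convolution bounds

We claim that

$$k_{1/2}*m^2\le C\Lambda m,\qquad k_{1/4}*m\le C\Lambda . \tag{S2}$$

Let $\mathbf r$ be the observation point and $\mathbf z$ the argument of $m$. We split each integral at $z=1$.

For $z>1$, we have $m^2\le Ck_{1/2}$ and $m\le Cz^{1/2}k_{1/4}$. We use elliptic coordinates with foci $0$ and $\mathbf r$, in which

$$z+|\mathbf r-\mathbf z|=r\cosh\xi,\qquad d^2z=z\,|\mathbf r-\mathbf z|\,d\xi\,d\nu .$$

These give the identity

$$k_{1/2}*k_{1/2}=2\pi e^{x/2}K_0(r/2),$$

which is at most $Cm$ for $r\ge1/2$. For $r<1/2$, the contribution is at most $C\int_{z>1}k_{1/2}^2\,d^2z\le C'm$. The same coordinates give

$$k_{1/4}*(z^{1/2}k_{1/4})\le2\pi\int_0^\infty(r\cosh\xi)^{1/2}e^{-r(\cosh\xi-1)/4}\,d\xi ,$$

which is bounded uniformly in $r$.

For $z<1$, we have $m\le C/(z+a)$, and the integral of $m^2$ is at most $C\Lambda$. If $r\ge2$, then $k_b(\mathbf r-\mathbf z)\le Ck_b(\mathbf r)$, and both bounds follow.

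If $z<1$ and $r<2$, we split the first convolution at $|\mathbf r-\mathbf z|=(r+a)/2$. The outer part is at most $C\Lambda/(r+a)$. In the inner part $z+a\ge(r+a)/2$, which gives at most $C/(r+a)$. The second convolution is at most

$$C\int_{z<1}\frac{d^2z}{|\mathbf r-\mathbf z|\,(z+a)} .$$

By rearrangement this is largest at $\mathbf r=0$, where it is at most $C\Lambda$. This proves Eq. (S2).

### C. Existence and decay of the force

Let $\bar\lambda=\max(|\lambda_x|,|\lambda_y|)/2D$, and use the norm $\sup|\mathbf v|/(m_++m_-)$. Since $(m_++m_-)^2\le2(m_+^2+m_-^2)$, Eq. (S2) bounds the norm of the bilinear term in Eq. (S1) by $C\bar\lambda\Lambda$. This bound is independent of the core positions.

For small enough $c_0$ in Eq. (9), the iteration of Eq. (S1) is therefore a contraction on a ball of fixed radius. Its limit obeys $|\mathbf v|\le C(m_++m_-)$. The same argument gives the field $\mathbf v_-$ of the isolated antivortex, with $|\mathbf v_-|\le Cm_-$.

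The difference $\mathbf h=\mathbf v-\mathbf v_-$ is bounded and solves the linear equation

$$\mathbf h=\mathbf v_+^0+\nabla G*Q(\mathbf v+\mathbf v_-,\mathbf h). \tag{S3}$$

Subadditivity of $w$ gives

$$k_{1/2}(\mathbf r-\mathbf z)\,e^{-w(\mathbf z-\mathbf X_+)/4}\le k_{1/4}(\mathbf r-\mathbf z)\,e^{-w(\mathbf r-\mathbf X_+)/4}.$$

By the second bound in Eq. (S2), the operator in Eq. (S3) is a contraction in the norm $\sup|\mathbf h|e^{w(\mathbf r-\mathbf X_+)/4}$. It is also a contraction in the plain supremum norm, so its bounded solution is unique. Hence

$$|\mathbf h(\mathbf r)|\le \frac Ca\,e^{-w(\mathbf r-\mathbf X_+)/4}.$$

Evaluating this at $\mathbf X_-$, and then exchanging the two cores, proves Eq. (10).

### D. A single vortex at arbitrary nonlinearity

Consider any steady vortex of Eq. (1) with $\nabla\theta\to0$ at infinity. Outside the core, each derivative $\partial_j\theta$ is single valued and is annihilated by $\nabla^2-\mathbf U\cdot\nabla$, where

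$$\mathbf U=\big(2-\lambda_x\partial_x\theta/D,\;-\lambda_y\partial_y\theta/D\big)\to2\hat{\mathbf x}.$$

If $|\mathbf k+\hat{\mathbf x}|<1$, then $e^{-\mathbf k\cdot\mathbf r}$ is a positive supersolution outside a large disc. The maximum principle gives $|\nabla\theta|\le C_{\mathbf k}e^{-\mathbf k\cdot\mathbf r}$ there. The supremum of $\mathbf k\cdot\mathbf r$ over these $\mathbf k$ is $r-x$. The field thus decays exponentially in every direction except downstream, for all $\lambda_x$ and $\lambda_y$.

## II. Exact escape exponent

We construct a supersolution and a subsolution of $\mathcal L$ in Eq. (12), both comparable to $r^\sigma$. The operator is invariant under reflection in either axis. It is therefore enough to work in the first quadrant with functions whose normal derivatives vanish on the axes, since their even extensions are $C^2$.

### A. Correction inside the wake

For $x>0$, define

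$$\Psi(x,y)=\int_y^\infty(y'-y)\,b_x(x,y')\,dy' .$$

Then

$$\partial_y^2\Psi=b_x,\qquad \partial_y\Psi(x,0)=-\frac\pi2,\qquad \partial_x\Psi=\cosh x\,K_0(r). \tag{S4}$$

The second identity follows from

$$\int_0^\infty K_0(r)\,dy=\int_0^\infty\frac xr K_1(r)\,dy=\frac\pi2e^{-x}.$$

The third follows from $\nabla\cdot\mathbf b=0$ and $b_y=-\partial_y(\cosh x\,K_0)$.

In the sector $\varphi\le\pi/3$, $r\ge1$, we have $b_x\asymp r^{-1/2}e^{-w}$. The function $w$ is convex in $y$ and vanishes at $y=0$, so for $t\ge0$

$$w(x,y+t)-w(x,y)\ge w(x,t)\ge\frac{t^2}{2x+t}.$$

Integrating over $t$, and using Eq. (S4) for the last bound, we find

$$\Psi\le Cr\,b_x,\qquad|\partial_y\Psi|\le Cr^{1/2}b_x,\qquad|\partial_x\Psi|\le Cb_x . \tag{S5}$$

In the region $y\le r^{2/3}$ at large $r$, the relation $K_1/K_0=1+O(1/r)$ also gives

$$\varphi=O(r^{-1/3}),\qquad b_y=O(r^{-1/3})\,b_x,\qquad\partial_x^2\Psi=O(r^{-2/3})\,b_x . \tag{S6}$$

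Outside this region $w\ge r^{1/3}/2$. There $\mathbf b$ decays faster than any power of $r$, and within the sector so do $\Psi$ and its first two derivatives.

### B. Test functions

Let $\varrho(\varphi)$ be a smooth cutoff, equal to 1 for $\varphi\le\pi/6$ and to 0 for $\varphi\ge\pi/3$. For $s,s'\in(0,1)$, set $f(\varphi)=\cos[s'(\pi/2-\varphi)]$, which is strictly positive in the quadrant. Define

$$F_{s,s'}=r^sf(\varphi)+\frac2\pi f'(0)\,\varrho(\varphi)\,r^{s-1}\Psi .$$

By Eq. (S4) and $f'(\pi/2)=0$, the normal derivative vanishes on both axes. By Eq. (S5), the second term is $O(r^{s-1/2})$ and $|\nabla F_{s,s'}|\le Cr^{s-1}$.

In the region $y\le r^{2/3}$, Eqs. (S4)–(S6) and $b_x\le Cr^{-1/2}$ give

$$\begin{aligned}
\nabla^2(r^{s-1}\Psi)&=r^{s-1}b_x\,[1+O(r^{-1/2})],\\
\mathbf b\cdot\nabla(r^sf)&=r^{s-1}b_x\,[sf(0)+O(r^{-1/3})],\\
\mathbf b\cdot\nabla(r^{s-1}\Psi)&=r^{s-1}b_x\,O(r^{-1/3}).
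\end{aligned}$$

Throughout the quadrant, up to terms smaller than any power of $r$, it follows that

$$\mathcal LF_{s,s'}=(s^2-s'^2)\,r^{s-2}f+r^{s-1}b_x\Big[\frac{2s'}\pi\sin\frac{\pi s'}2-\sigma_0s\cos\frac{\pi s'}2+O(r^{-1/3})\Big]. \tag{S7}$$

Let $F_0=F_{\sigma,\sigma}$, with $\sigma$ given by Eq. (14). Both leading terms in Eq. (S7) vanish, so

$$|\mathcal LF_0|\le C\,(r^{\sigma-4/3}b_x+r^{-3}).$$

Let $F_1=F_{s,s'}$, with $s=3\sigma/4$ and $s'$ slightly larger than $s$. Since $\tan(\pi s/2)<\pi\sigma_0/2$, both leading terms are negative. At large $r$,

$$\mathcal LF_1\le-c\,(r^{s-2}+r^{s-1}b_x).$$

Because $\sigma-s<1/3$, this dominates $|\mathcal LF_0|$. The functions $H_\pm=F_0\pm F_1$ therefore satisfy

$$\mathcal LH_+\le0\le\mathcal LH_-,\qquad c_1r^\sigma\le H_\pm\le c_2r^\sigma \tag{S8}$$

for $r$ larger than some $R_0>1$.

Choose $R_1$ with $c_1R_1^\sigma\ge2c_2R_0^\sigma$. We call a trajectory that starts at $r=R_1$ and is stopped at $R_0$ or $R$ an *attempt*. Let $P_1$ be the probability that it ends at $R$. Optional stopping for $H_+$ and $H_-$ gives, respectively,

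$$c_1R^\sigma P_1\le c_2R_1^\sigma,\qquad c_1R_1^\sigma\le c_2R_0^\sigma+c_2R^\sigma P_1 .$$

Hence $P_1\asymp R^{-\sigma}$, uniformly in the starting angle.

### C. Matching to the core

For small $r$, we have $\mathbf b=\hat{\mathbf r}/r+O(r|\ln r|)$. The radial functions $h_\pm=r^{\sigma_0}(1\mp r)$ obey

$$\mathcal Lh_\pm=\mp(\sigma_0+1)\,r^{\sigma_0-1}+O(r^{\sigma_0}|\ln r|).$$

They are thus an increasing supersolution and an increasing subsolution for $r$ below some $r_0<1$. Take $a\le r_0/4$. Optional stopping gives $P(R)\asymp(a/R)^{\sigma_0}$ for $4a\le R\le r_0$.

On any fixed annulus, the coefficients of $\mathcal L$ are smooth and independent of $a$. From an interior circle, either boundary is therefore reached first with a probability bounded below. It follows that $P(R)\asymp a^{\sigma_0}$ for $r_0\le R\le R_1$.

After a failed attempt, the pair moves from $R_0$ to $r_0/2$ without touching $R_1$ with a probability bounded below. It then annihilates before regaining $r_0$ with probability at least

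$$1-\frac{h_+(r_0/2)}{h_+(r_0)}>0 .$$

Given a first attempt, the mean number of attempts is therefore bounded independently of $a$ and $R$. Thus $P(R)\asymp a^{\sigma_0}R^{-\sigma}$ for $R\ge R_1$, which completes the proof of Eqs. (13) and (14).

Finally, Eq. (S8) and the bound $|\nabla H_+|\le Cr^{\sigma-1}$ give $\mathcal L(H_+^{4/\sigma})\le Cr^2$. By Dynkin's formula, a single attempt has

$$\Big\langle\int r^2\,dt\Big\rangle\ge cR^4P_1-C\ge c'R^{4-\sigma}$$

at large $R$. We multiply by the probability $P(R_1)$ of a first attempt and restore units. This gives $M_2(R)\ge cR^4P(R)/D_v$.
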